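\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Short Freiman models]{Short Freiman models and a conjecture of Konyagin and Lev}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a set of $n$ integers. Konyagin and Lev conjectured that, unless $n$ is small, $A$ is Freiman isomorphic to a subset of $[0,2^{n-2}]$. We prove this for every $n\ge 14$. More generally, for all $h\ge 2$ and $n\ge 14$ we show that $A$ is Freiman isomorphic of order $h$ to a subset of $[0,h^{n-2}]$, which is best possible. For $h=2$ and arbitrary $n$ we obtain the interval $[0,\lceil 2^n/3\rceil]$. We also give an asymptotically sharp bound in terms of the Freiman dimension of $A$.
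\end{abstract}

\maketitle

\section{Introduction}

Let $A\subset\Z$ be a finite set with $n\ge 2$ elements, and let $h\ge 2$ be an integer. A bijection $\varphi$ from $A$ to another set of integers is a \emph{Freiman isomorphism of order $h$} \cite{F73} if
\[
x_1+\cdots+x_h=y_1+\cdots+y_h\iff \varphi(x_1)+\cdots+\varphi(x_h)=\varphi(y_1)+\cdots+\varphi(y_h)
\]
whenever the $x_i$ and $y_i$ lie in $A$. Isomorphic sets are interchangeable in most questions about $h$-fold sums, so one would like to replace $A$ by a copy whose elements are as small as possible. In this article we determine exactly how small they can be guaranteed to be, for every $h$ and every $n\ge 14$.

\begin{Definition}
Let $\ell_h(A)$ be the least $\ell$ for which $A$ is Freiman isomorphic of order $h$ to a subset of $\{0,1,\dots,\ell\}$, and put
\[
L_h(n):=\max\{\ell_h(A):\ A\subset\Z,\ |A|=n\}.
\]
\end{Definition}

For example, take $A=\{0,1,h,h^2,\dots,h^{n-2}\}$. The sum of $h$ copies of $h^j$ equals the sum of $h^{j+1}$ and $h-1$ zeros. Hence an isomorphism with $\varphi(0)=0$ has $\varphi(h^j)=h^j\varphi(1)$ for all $j$, and so
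\begin{equation}\label{eq:lower}
L_h(n)\ge h^{n-2}.
\end{equation}
Konyagin and Lev \cite{KL00} conjectured that for $h=2$ no set is worse than this one, that is,
\begin{equation}\label{eq:KL}
L_2(n)=2^{n-2},
\end{equation}
apart from small values of $n$. Some exceptions are unavoidable. The shortest Sidon sets (sets with only trivial solutions to $x_1+x_2=y_1+y_2$) of sizes $3,4,5,6$ are well known to have lengths $3,6,11,17$, attained by
\begin{equation}\label{eq:rulers}
\{0,1,3\},\qquad \{0,1,4,6\},\qquad \{0,1,4,9,11\},\qquad \{0,1,4,10,12,17\}.
\end{equation}
The strongest possible form of the conjecture is therefore that \eqref{eq:KL} holds for all $n\ge 7$.

A bound of the shape $L_h(n)\le (Ch)^n$ follows from Dirichlet's approximation theorem, by the rectification method of Bilu, Lev and Ruzsa \cite{BLR98}. Sharper estimates come from the linear algebra introduced in \cite{KL00}, and involve the following parameter.

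\begin{Definition}
Consider the real vector space of maps $\varphi:A\to\R$ which satisfy $\sum_i\varphi(x_i)=\sum_i\varphi(y_i)$ whenever $x_1+\cdots+x_h=y_1+\cdots+y_h$. If it has dimension $d+1$, we call $d$ the \emph{Freiman dimension} of $A$ (of order $h$).
\end{Definition}

We always have $1\le d\le n-1$. When $h=2$ and $d=1$ the conjectured bound is known, and follows from a determinant inequality of Schinzel \cite{S78}. For general $d$, the closest result that we know of is due to Grynkiewicz \cite[Chapter 20]{G13}, and has the form
\begin{equation}\label{eq:old}
\ell_2(A)\le C_d\,2^{n-2},
\end{equation}
where $C_d$ grows rapidly with $d$.

Our starting point is an argument that Granville, Smith and Walker \cite{GSW24}, following \cite[Chapter 4]{S96}, used to bound the threshold beyond which the size of an iterated sumset is given by a polynomial. They split a vector into vectors of minimal support with compatible signs, and bound each of these by Cramer's rule. We apply this idea to maps $A\to\Z$ rather than to linear dependencies among the elements of $A$. The compatibility of signs then ensures that adding the pieces creates no unwanted coincidences between sums. This leads first to a bound for all $n$.

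\begin{Theorem}[Bounds for every cardinality]\label{thm:all}
For all $h,n\ge 2$ we have $L_h(n)\le S_h(n)$, where
\[
S_2(n):=\Big\lceil \frac{2^n}{3}\Big\rceil\qquad\text{and}\qquad S_h(n):=\frac{h^{n-1}-1}{h-1}\quad\text{for } h\ge 3.
\]
\end{Theorem}

\noindent Up to rounding, this replaces $C_d$ in \eqref{eq:old} by $4/3$. For $h=2$ it is an equality when $n=3,4,5$, by \eqref{eq:rulers}.

To remove the remaining constant factor we stop the construction one dimension early, and finish with some geometry of numbers in the plane. This gives our main result.

\begin{Theorem}[The exact length]\label{thm:main}
For all $h\ge 2$ and $n\ge 14$ we have
\[
L_h(n)=h^{n-2}.
\]
Moreover, every set $A$ of $n\ge 14$ integers with $\ell_h(A)=h^{n-2}$ has Freiman dimension $1$.
\end{Theorem}

\noindent In particular the Konyagin--Lev conjecture \eqref{eq:KL} holds for all $n\ge 14$.

\begin{Remark}
We do not decide \eqref{eq:KL} for the seven values $7\le n\le 13$. For these we prove only that $2^{n-2}\le L_2(n)\le\lceil 2^n/3\rceil$.
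\end{Remark}

Our last result shows that, in contrast to \eqref{eq:old}, each extra dimension saves a factor of about $h$.

\begin{Theorem}[Dependence on the dimension]\label{thm:dim}
Let $A$ be a set of $n$ integers with Freiman dimension $d$, and put $r:=n-1-d$. Then
\[
\ell_h(A)\le h^{r}+n^{2h}h^{r/2}.
\]
For each $1\le d\le n-1$ there is such a set with $\ell_h(A)\ge h^r$.
\end{Theorem}

\noindent For instance, the largest value of $\ell_2(A)$ among $n$-element sets of dimension $d$ is $(1+o(1))2^{n-1-d}$ whenever $n-d-8\log_2 n\to\infty$.

Section \ref{sec:all} contains the linear algebra on which all three theorems rest, and ends with the proof of Theorem \ref{thm:all}. The planar argument and Theorem \ref{thm:main} occupy Section \ref{sec:main}. Theorem \ref{thm:dim} is proved in Section \ref{sec:dim}.

\subsection*{Acknowledgements}
Lemmas \ref{lem:cramer} and \ref{lem:step} are adapted from \cite[Lemmas 2.3 and 2.5]{GSW24}; decompositions with compatible signs go back at least to Rockafellar \cite{R69}. The determinant estimate inside Lemma \ref{lem:cramer} is a case of Schinzel's inequality \cite{S78}, which was applied to Freiman isomorphisms in \cite{L08} and \cite{G13}. Lemma \ref{lem:short} is a variant of the inequality of Fejes T\'oth and Makai \cite{FM74} between area and lattice width. Finding short lattice vectors in general position by reduction modulo a prime, as in Case I of Lemma \ref{lem:project}, is an idea that appears in \cite{BHPT01}. We include proofs of all of these lemmas.

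\section{Proof of Theorem \ref{thm:all}}\label{sec:all}

Fix $h$ and $n$. We work in the space
\[
E:=\{f\in\R^n:\ f_1=0\},\qquad\text{with the norm}\qquad \|f\|:=\max_i f_i-\min_i f_i .
\]
Let $\cR_k$ be the set of non-zero $z\in\Z^n$ whose entries sum to $0$ and whose positive entries sum to at most $k$. Thus $\cR_1$ consists of the differences of two distinct standard basis vectors, each element of $\cR_k$ is a sum of at most $k$ elements of $\cR_1$, and
\[
\|f\|=\max_{y\in\cR_1}y\cdot f .
\]
We call the elements of $\cR_h$ \emph{relations}, and view them as linear forms on $E$. The equations $z\cdot f=0$ with $z\in\cR_h$ are exactly the non-trivial equations $f_{i_1}+\cdots+f_{i_h}=f_{j_1}+\cdots+f_{j_h}$.

\begin{Definition}
A \emph{flat} is a subspace of $E$ which is the common zero set of some (possibly empty) set of relations. A subset $X$ of a flat $U$ is \emph{generic in $U$} if every relation that vanishes on $X$ vanishes on $U$. A point $f$ is generic if $\{f\}$ is.
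\end{Definition}

Given $A=\{a_1,\dots,a_n\}$, translate so that $a_1=0$, and let $V_A$ be the flat cut out by the relations that vanish at $a=(a_1,\dots,a_n)$. Then $\dim V_A$ is the Freiman dimension of $A$. A generic integer point $f$ of $V_A$ satisfies the same relations as $a$, so $a_i\mapsto f_i$ is a Freiman isomorphism of order $h$. Hence
\begin{equation}\label{eq:model}
\ell_h(A)\le\|f\|\qquad\text{for every generic } f\in V_A\cap\Z^n .
\end{equation}

Each flat $U$ partitions $\{1,\dots,n\}$ into \emph{classes}, where $i\sim j$ if $f_i=f_j$ for all $f\in U$. Let $\nu(U)$ be the number of classes, so that $\nu(U')\le\nu(U)$ when $U'\subset U$. The vectors in $E$ which are constant on each class form a space $\widehat U\supset U$ of dimension $\nu(U)-1$. We say that $U$ is \emph{free} if $U=\widehat U$.

Our first lemma is the form of Cramer's rule that we need.

\begin{Lemma}[Determinant bound]\label{lem:cramer}
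Let $U$ be a flat of dimension $k\ge 1$, and let $f^{(1)},\dots,f^{(k)}$ be a basis of the lattice $U\cap\Z^n$. Then for all $y_1,\dots,y_k\in\cR_1$ we have
\[
\big|\det(y_i\cdot f^{(j)})_{i,j\le k}\big|\le h^{\nu(U)-1-k}.
\]
In particular, if $k=1$ then $\|f^{(1)}\|\le h^{\nu(U)-2}$.
\end{Lemma}

\begin{proof}
Put $m=\nu(U)$. The space $\widehat U$ is cut out by $n-m$ linearly independent elements of $\cR_1$. Since $U$ is a flat, we may add $m-1-k$ relations to these to obtain linearly independent relations $y_{k+1},\dots,y_{n-1}$ which cut out $U$. We may also extend the given basis to a basis $f^{(1)},\dots,f^{(n-1)}$ of $E\cap\Z^n$.

The matrix $(y_i\cdot f^{(j)})_{i,j\le n-1}$ has zero entries when $j\le k<i$. Its block with $i,j>k$ is a non-singular integer matrix, because $y_{k+1},\dots,y_{n-1}$ are independent. Therefore
\[
\big|\det(y_i\cdot f^{(j)})_{i,j\le k}\big|\le\big|\det(y_i\cdot f^{(j)})_{i,j\le n-1}\big|=|\det Y|,
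\]
where the rows of $Y$ are $y_1,\dots,y_{n-1}$ with their first coordinates deleted.

Write each of the $m-1-k$ added relations as a sum of at most $h$ elements of $\cR_1$, and expand $\det Y$ by multilinearity. This gives at most $h^{m-1-k}$ determinants in which every row has at most one entry $1$, at most one entry $-1$, and zeros elsewhere. Each of these is $0$ or $\pm1$. Indeed, if every row has two non-zero entries then the columns sum to zero, and otherwise we expand along a row with at most one non-zero entry and use induction.
\end{proof}

The next lemma lets us pass from a flat to a flat of one higher dimension, at the cost of adding a single vector to which Lemma \ref{lem:cramer} applies. In this section we only need the case $L=\{0\}$. In Section \ref{sec:main} we will take $L$ to be a line.

\begin{Lemma}[Extension step]\label{lem:step}
Let $L\subset U'\subset U$ be flats with $\dim U'=\dim U-1$. Let $f\in U'$, and suppose that $L\cup\{f\}$ is generic in $U'$. Then there are a flat $C$ with $L\subset C\subset U$ and $\dim C=\dim L+1$, and a vector $c$ with
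\[
C\cap\Z^n=(L\cap\Z^n)\oplus\Z c,
\]
such that $L\cup\{f+c\}$ is generic in $U$.
\end{Lemma}

\begin{proof}
Let $\cS$ be the set of relations that vanish on $L$, noting that $\cS=-\cS$. Choose $g\in U\setminus U'$ so close to $f$ that $z\cdot g>0$ for every $z\in\cS$ with $z\cdot f>0$. Consider the cone
\[
K:=\{x\in U:\ z\cdot x\ge 0\text{ for all } z\in\cS\text{ with } z\cdot g\ge 0\}.
\]
As $L$ is a flat, we have $K\cap(-K)=L$. So $K/L$ is a pointed polyhedral cone, and is generated by its extreme rays. Since $g\in K\setminus U'$, one of these rays is not contained in $U'/L$.

Let $C\subset U$ be the preimage of the line spanned by this ray. Then $\dim C=\dim L+1$, and $C$ is cut out of $U$ by those defining inequalities of $K$ that hold with equality on the ray. Hence $C$ is a flat. Flats are rational subspaces, so $(C\cap\Z^n)/(L\cap\Z^n)$ is infinite cyclic. Let $c\in C\cap\Z^n$ represent the generator that lies on the ray, so that $c\in K\setminus U'$.

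Suppose that $z\in\cS$ and $z\cdot(f+c)=0$. If $z\cdot f>0$ then $z\cdot g>0$, so $z\cdot c\ge 0$, which is impossible. The same applies to $-z$. Thus $z\cdot f=0$ and $z\cdot c=0$. The first equation and the hypothesis on $f$ show that $z$ vanishes on $U'$. The second then shows that $z$ vanishes on $U'+\R c=U$.
\end{proof}

The bound in Lemma \ref{lem:cramer} decays geometrically as the number of classes falls. We therefore choose $U'$ to have fewer classes than $U$.

\begin{Lemma}[Merging classes]\label{lem:merge}
Every flat $U\ne\{0\}$ contains a flat $U'$ with $\dim U'=\dim U-1$ and $\nu(U')\le\nu(U)-1$. If $h=2$ and $U$ is not free, then one can take $\nu(U')\le\nu(U)-2$.
\end{Lemma}

\begin{proof}
For the first claim, pick $i\not\sim k$ and let $U'=\{f\in U: f_i=f_k\}$.

If $h=2$ and $U$ is not free, then some equation $f_i+f_j=f_k+f_l$ holds on $U$ but not on $\widehat U$. If $i\sim k$ then $j\sim l$, and the equation would hold on $\widehat U$. By symmetry, neither of $i,j$ is equivalent to either of $k,l$. Nor can we have both $i\sim j$ and $k\sim l$, since then $2f_i=2f_k$ on $U$. So $i,j,k,l$ occupy three or four classes. On $U'=\{f\in U:f_i=f_k\}$ we also have $f_j=f_l$. This merges three classes into one, or four classes into at most two.
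\end{proof}

We use the formulas in Theorem \ref{thm:all} to define $S_h(m)$ for all $m\ge 1$. These functions are increasing in $m$, and satisfy
\begin{equation}\label{eq:rec}
S_2(m)=S_2(m-2)+2^{m-2}\qquad\text{and}\qquad S_h(m)=S_h(m-1)+h^{m-2}\quad(h\ge 3).
\end{equation}
We will also use the fact that
\begin{equation}\label{eq:sidon}
\text{for each $m\ge 1$ there is an $m$-element Sidon set $B$ with } 0\in B\subset[0,S_2(m)].
\end{equation}
For $m\le 6$ take $\{0\}$, $\{0,1\}$ and the sets in \eqref{eq:rulers}. Adjoining $2\ell+1$ to a Sidon set in $[0,\ell]$ gives another Sidon set, so for $m>6$ we obtain one of length $18\cdot 2^{m-6}-1<2^m/3$.

\begin{proof}[Proof of Theorem \ref{thm:all}]
By \eqref{eq:model} it suffices to show that every flat $U$ has a generic integer point of norm at most $S_h(m)$, where $m=\nu(U)$. We use induction on $\dim U$, taking the point $0$ when $U=\{0\}$.

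If $h=2$ and $U$ is free, assign the elements of the set $B$ in \eqref{eq:sidon} bijectively to the classes, giving the value $0$ to the class of the index $1$. The resulting point lies in $U$. If it satisfies $f_i+f_j=f_k+f_l$ then the same classes occur on the two sides, so this equation holds on all of $U$. Hence the point is generic.

In all other cases take $U'$ from Lemma \ref{lem:merge}, with $\nu(U')\le m-2$ if $h=2$. Let $f$ be the generic integer point of $U'$ given by the induction hypothesis. Lemma \ref{lem:step}, with $L=\{0\}$, gives a generic integer point $f+c$ of $U$, where $c$ generates the integer points of a one-dimensional flat inside $U$. By Lemma \ref{lem:cramer} and \eqref{eq:rec},
\[
\|f+c\|\le S_h(\nu(U'))+h^{m-2}\le S_h(m).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We start with an outline. In the proof just given, the last vector $c$ alone may have norm $h^{n-2}$, which leaves no room for the others. When $\dim V_A\ge 2$ we therefore proceed in two stages.
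\begin{itemize}
\item We run the same construction modulo a line. This gives an isomorphic copy of $A$ in $\Z^2$ whose area, suitably measured, is at most $S_h(n-1)$. That is about $h$ times smaller than the bound in Theorem \ref{thm:all}.
\item We project this copy to $\Z$. Each relation rules out at most one direction of projection, and for $n\ge 14$ there are too few relations to rule out all the short projections.
\end{itemize}

The appropriate notion of area is
\[
W(u,v):=\max_{x,y\in\cR_1}\big|(x\cdot u)(y\cdot v)-(x\cdot v)(y\cdot u)\big|\qquad(u,v\in E).
\]
It satisfies $W(u,v+v')\le W(u,v)+W(u,v')$. If $u,v$ is a basis of a lattice $\Lambda\subset E$ then $W(u,v)$ depends only on $\Lambda$, and we denote it by $W(\Lambda)$. A sublattice $\Gamma\subset\Lambda$ of index $p$ has $W(\Gamma)=pW(\Lambda)$.

\begin{Proposition}[A planar model]\label{prop:plane}
Let $U\ne\{0\}$ be a flat. Then there are $u,v\in U\cap\Z^n$ such that $u$ generates the integer points of a one-dimensional flat, $\{u,v\}$ is generic in $U$, and
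\[
W(u,v)\le S_h(\nu(U)-1).
\]
If $\dim U\ge 2$ then $u$ and $v$ are linearly independent.
\end{Proposition}

\begin{proof}
The last sentence follows from the rest, since a generic subset of $U$ cannot lie in a smaller flat. Put $m=\nu(U)$ and use induction on $\dim U$. If $\dim U=1$, let $u$ generate $U\cap\Z^n$ and let $v=0$. From now on suppose that $\dim U\ge 2$.

Suppose that $h=2$ and $U$ is free. Let $u$ be the indicator vector of a class $I$ with $1\notin I$; the line $\R u$ is a flat. Let $v$ vanish on $I$ and assign to the other $m-1$ classes the elements of a Sidon set in $[0,\ell]$, where $\ell=S_2(m-1)$ and $v_1=0$. If an equation $f_i+f_j=f_k+f_l$ holds at $u$, then $I$ occurs equally often on its two sides. If it also holds at $v$, then so does every other class. Hence $\{u,v\}$ is generic. The points $(x\cdot u,x\cdot v)$ with $x\in\cR_1$ lie in the convex hull of $\pm(1,0)$, $\pm(0,\ell)$ and $\pm(1,-\ell)$. Any two of these six vectors have determinant $0$ or $\pm\ell$, so $W(u,v)\le\ell$.

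In all other cases take $U'$ from Lemma \ref{lem:merge}, with $\nu(U')\le m-2$ if $h=2$, and let $u,v'\in U'$ be given by the induction hypothesis. Apply Lemma \ref{lem:step} with $L=\R u$ and $f=v'$. We obtain $c$ such that $\{u,v'+c\}$ is generic in $U$, and such that $u,c$ is a basis for the integer points of a two-dimensional flat inside $U$. Lemma \ref{lem:cramer} gives $W(u,c)\le h^{m-3}$. So by \eqref{eq:rec},
\[
W(u,v'+c)\le S_h(\nu(U')-1)+h^{m-3}\le S_h(m-1).\qedhere
\]
\end{proof}

For the second stage we need to know that small area forces a short vector.

\begin{Lemma}[Short vectors]\label{lem:short}
Every lattice $\Lambda\subset E$ of rank $2$ contains a non-zero vector $f$ with $\|f\|^2\le\frac43W(\Lambda)$.
\end{Lemma}

\begin{proof}
Let $f$ be a shortest non-zero vector, put $\lambda=\|f\|$, and complete $f$ to a basis $f,g$ of $\Lambda$. Pick $y\in\cR_1$ with $y\cdot f=\lambda$. After subtracting an integer multiple of $f$ from $g$, we may assume that $y\cdot g=\alpha\lambda$ with $0\le\alpha<1$.

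Let $D\subset\R^2$ be the convex hull of the points $\lambda^{-1}(x\cdot f,x\cdot g)$ with $x\in\cR_1$. It is symmetric about the origin, its points have first coordinate at most $1$, and any two of its points have determinant at most $W(\Lambda)/\lambda^2$. It contains $P=(1,\alpha)$. Since $\|g\|\ge\lambda$ and $\|f-g\|\ge\lambda$, it also contains points $Q=(\beta,1)$ and $R=(\gamma,\gamma-1)$, with $\beta,\gamma\le 1$. We compute
\[
\det(P,Q)=1-\alpha\beta,\qquad \det(R,P)=1-(1-\alpha)\gamma,\qquad \det(R,Q)=1-(1-\beta)(1-\gamma).
\]
If all three were less than $\frac34$, then $\alpha,\beta,\gamma$ would lie in $(0,1)$ and satisfy
\[
\alpha(1-\alpha)\cdot\beta(1-\beta)\cdot\gamma(1-\gamma)>\tfrac1{64}.
\]
This is impossible, as $t(1-t)\le\frac14$. Hence $W(\Lambda)/\lambda^2\ge\frac34$.
\end{proof}

Let $N=N(h,n)$ be the number of distinct hyperplanes of the form $\{f\in E:z\cdot f=0\}$ with $z\in\cR_h$. As $z$ and $-z$ give the same hyperplane, we have $2N\le|\cR_h|$.

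\begin{Lemma}[Projection]\label{lem:project}
Let $U$ be a flat, and let $\Lambda\subset U\cap\Z^n$ be a lattice of rank $2$ which is generic in $U$. Put $W=W(\Lambda)$, and let $p>N$ be prime. Then $\Lambda$ contains a generic point of $U$ with norm at most
\[
M:=\max\Big(W,\ \sqrt{\tfrac43\,pW}\Big).
\]
\end{Lemma}

\begin{proof}
A relation that does not vanish on $U$ does not vanish on $\Lambda$. Its zero set in the plane spanned by $\Lambda$ is therefore a line, spanned by a primitive vector of $\Lambda$. Call such lines \emph{forbidden}. There are at most $N$ of them, and a point of $\Lambda$ on none of them is generic in $U$.

Let $f$ be a shortest non-zero vector of $\Lambda$, and complete it to a basis $f,g$. The norm $\lambda=\|f\|$ is a positive integer, and we divide into cases according to its size.

\textbf{Case I:} $\lambda>M/p$. The vector space $\Lambda/p\Lambda$ has $p+1>N$ one-dimensional subspaces. Choose one that does not contain the image of a primitive vector of any forbidden line, and let $\Gamma\subset\Lambda$ be its preimage. Then $W(\Gamma)=pW$, so Lemma \ref{lem:short} gives a non-zero $w\in\Gamma$ with $\|w\|\le M$. As $M<p\lambda$, we have $w\notin p\Lambda$. If $w$ lay on a forbidden line, with primitive vector $w_0$, then we would have $w=kw_0$ with $p\nmid k$. This would give $w_0\in\Gamma$, contrary to the choice of $\Gamma$. So $w$ is generic.

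In the other two cases we use the vectors $g+tf$ with $t\in\Z$. No two of them are parallel, so it is enough to find more than $N$ of them with norm at most $M$.

\textbf{Case II:} $2\le\lambda\le M/p$. Pick $y\in\cR_1$ with $y\cdot f=\lambda$, and put $\theta=-(y\cdot g)/\lambda$. For each $x\in\cR_1$,
\[
x\cdot(g+\theta f)=\frac{(x\cdot g)(y\cdot f)-(x\cdot f)(y\cdot g)}{\lambda}\le\frac W\lambda\le\frac M2,
\]
and so $\|g+\theta f\|\le M/2$. At least $p$ integers $t$ satisfy $|t-\theta|\le p/2$, and for each of them $\|g+tf\|\le M/2+p\lambda/2\le M$.

\textbf{Case III:} $1=\lambda\le M/p$. Changing the sign of $f$ if necessary, we may assume that its entries are $0$ and $1$, and both values occur. For $s\in\{0,1\}$ let $\alpha_s$ and $\beta_s$ be the least and greatest values of $g_i$ over the indices with $f_i=s$. There are $x,y\in\cR_1$ with $x\cdot f=y\cdot f=1$, $x\cdot g=\alpha_1-\beta_0$ and $y\cdot g=\beta_1-\alpha_0$. Hence
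\begin{equation}\label{eq:two_lines}
(\beta_0-\alpha_0)+(\beta_1-\alpha_1)\le W.
\end{equation}
Let $M_0=\max(W,p)$, which is an integer and is at most $M$. We have
\[
\|g+tf\|=\max(\beta_0-\alpha_0,\ \beta_1-\alpha_1,\ \beta_1+t-\alpha_0,\ \beta_0-\alpha_1-t).
\]
This is at most $M_0$ whenever $\beta_0-\alpha_1-M_0\le t\le M_0+\alpha_0-\beta_1$. By \eqref{eq:two_lines} the number of such integers $t$ is at least $2M_0+1-W>p$.
\end{proof}

To apply this we need a small prime exceeding $N$. For $h=2$ we will count the hyperplanes exactly. For larger $h$ a rough estimate is enough.

\begin{Lemma}[Counting relations]\label{lem:count}
If $h\ge 3$ and $n\ge 14$ then $|\cR_h|\le\frac12h^{n-1}$.
\end{Lemma}

\begin{proof}
Suppose first that $3\le h\le 9$. Every relation is a difference of two non-negative integer vectors whose entries sum to $h$, so $|\cR_h|\le\binom{n+h-1}{h}^2$. When $n=14$ these binomial coefficients are
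\[
560,\quad 2380,\quad 8568,\quad 27132,\quad 77520,\quad 203490,\quad 497420
\]
for $h=3,\dots,9$, and each is less than the corresponding $h^6$. Replacing $n$ by $n+1$ multiplies the upper bound by $(1+h/n)^2\le(23/14)^2<h$. So $|\cR_h|<h^{n-2}$ for all $n\ge 14$.

Now let $h\ge 10$. A relation is determined by its last $n-1$ entries, whose absolute values sum to at most $2h$. Therefore
\[
\frac{|\cR_h|}{h^{n-1}}\le\frac{2^{n-1}}{h^{n-1}}\binom{2h+n-1}{n-1}=\prod_{j=1}^{n-1}\Big(\frac4j+\frac2h\Big)\le\prod_{j=1}^{13}\Big(\frac4j+\frac15\Big),
\]
since the factors with $j>13$ are less than $1$. The last product equals
\[
5^{-13}\binom{33}{13}=\frac{573166440}{1220703125}<\frac12.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound is \eqref{eq:lower}. Let $|A|=n\ge 14$. If $\dim V_A=1$ then a generator of $V_A\cap\Z^n$ is generic, so $\ell_h(A)\le h^{n-2}$ by Lemma \ref{lem:cramer} and \eqref{eq:model}. It remains to show that $\ell_h(A)<h^{n-2}$ when $\dim V_A\ge 2$.

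In that case Proposition \ref{prop:plane} gives a lattice $\Lambda\subset V_A\cap\Z^n$ of rank $2$, generic in $V_A$, with
\[
W:=W(\Lambda)\le S_h(n-1)<h^{n-2}.
\]
By Lemma \ref{lem:project} and \eqref{eq:model}, it is enough to find a prime $p>N$ with
\begin{equation}\label{eq:goal}
\tfrac43\,pW<h^{2n-4}.
\end{equation}

Let $h\ge 3$. Then $W<h^{n-2}/(h-1)\le\frac32h^{n-3}$. Bertrand's postulate and Lemma \ref{lem:count} give a prime $p$ with $N<p\le 2N\le\frac12h^{n-1}$, and \eqref{eq:goal} follows.

Let $h=2$. The hyperplanes are $f_i=f_j$, $2f_i=f_j+f_k$ and $f_i+f_j=f_k+f_l$, with distinct indices in each case, so
\[
N=\binom n2+3\binom n3+3\binom n4 .
\]
For $n=14$ we have $N=4186$ and $W\le 2731$. We take $p=4201$, for which $\frac43pW<1.53\cdot10^7<2^{24}$.

For $n\ge 15$ we have $W\le\lceil 2^{n-1}/3\rceil<\frac34\cdot2^{n-2}$, so any prime with $N<p\le 2^{n-2}$ satisfies \eqref{eq:goal}. If $n=15$ then $N=5565$, and we take $p=8191$. If $n=16$ then $2N=14520\le 2^{14}$. Replacing $n$ by $n+1$ multiplies $N$ by at most $(n+1)/(n-3)<2$. So $2N\le 2^{n-2}$ for all $n\ge 16$, and Bertrand's postulate supplies $p$.
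\end{proof}

\section{Proof of Theorem \ref{thm:dim}}\label{sec:dim}

Applying Lemma \ref{lem:short} to many planes at once shows that $V_A$ has short integer vectors in all directions but one.

\begin{Lemma}\label{lem:basis}
Let $d=\dim V_A$ and $r=n-1-d$. Then the vector space $V_A$ has a basis of integer vectors $f^{(1)},\dots,f^{(d)}$ with $\|f^{(1)}\|\le h^r$, and $\|f^{(k)}\|\le 2h^{r/2}$ for $2\le k\le d$.
\end{Lemma}

\begin{proof}
Choose $d$ of the functions $f\mapsto f_i$, with $i\ne 1$, that form a coordinate system on $V_A$. A coordinate subspace of dimension $k$ is obtained by setting $d-k$ of them equal to $f_1=0$, so it is a flat with at most $n-d+k$ classes. By Lemma \ref{lem:cramer}, each coordinate axis contains a non-zero integer vector of norm at most $h^r$, and the integer points of each coordinate plane form a lattice with $W\le h^r$. By Lemma \ref{lem:short}, each coordinate plane then contains a non-zero integer vector of norm at most $2h^{r/2}$.

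Let $T$ be the span of all integer vectors in $V_A$ of norm at most $2h^{r/2}$. If $\dim(V_A/T)\ge 2$, then two coordinate axes have linearly independent images in $V_A/T$, and the plane that they span meets $T$ only in $0$. We have just seen that this cannot happen. So there are $d-1$ linearly independent integer vectors $f^{(2)},\dots,f^{(d)}$ of norm at most $2h^{r/2}$. We take $f^{(1)}$ on a coordinate axis outside their span.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Take the basis from Lemma \ref{lem:basis}. Among the $N$ hyperplanes defined by relations, consider those that do not contain $V_A$. Say that such a hyperplane has \emph{type $k$} if $k$ is the largest index for which it does not contain $f^{(k)}$, and let $N_k$ be the number of type $k$. Put
\[
f=f^{(1)}+t_2f^{(2)}+\cdots+t_df^{(d)}.
\]
This vector lies on no hyperplane of type $1$. For $k\ge 2$, whether it lies on a given hyperplane of type $k$ depends only on $t_2,\dots,t_k$, and once $t_2,\dots,t_{k-1}$ are fixed this happens for at most one value of $t_k$. We can therefore choose integers $t_k\in[0,N_k]$ in turn so that $f$ is generic in $V_A$. Since $\sum_k N_k\le N\le\frac12|\cR_h|\le\frac12n^{2h}$, it follows from \eqref{eq:model} that
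\[
\ell_h(A)\le\|f\|\le h^r+n^{2h}h^{r/2}.
\]

For the lower bound, start with $\{0,1,h,\dots,h^r\}$, which has $r+2$ elements and Freiman dimension $1$. Adjoin $d-1$ further integers, each more than $h$ times the largest so far. No relation satisfied by the resulting set $A$ involves a new element. So $A$ has $n$ elements and Freiman dimension $d$, and the argument for \eqref{eq:lower} gives $\ell_h(A)\ge h^r$.
\end{proof}

\end{document}
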